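\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Continuity and jumps in dynamical spectra]
{Continuity and jumps of fractal dimensions in the Markov and Lagrange spectra of arbitrary horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

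\begin{abstract}
Let $\Lambda$ be a horseshoe of any $C^2$ diffeomorphism of a compact surface. Let $\vartheta$ be the oscillation of $\chi_u/(\chi_u+\chi_s)$ over its periodic orbits, where $\chi_u$ and $-\chi_s$ are the Lyapunov exponents. For a generic function $f$ we determine the Hausdorff dimensions $L(t)$ and $M(t)$ of the parts of the Lagrange and Markov spectra below $t$, and we prove that
$$L(t)\le M(t)\le M(t^+)\le(1+\vartheta)L(t).$$
The constant $1+\vartheta$ is optimal for every horseshoe. Hence $L$ and $M$ are generically equal and continuous if and only if $\Lambda$ carries an ergodic measure of full dimension. This removes both hypotheses on the diffeomorphism, area preservation and genericity, from a theorem of Lima, Moreira and Villamil, and answers a question of Lima and Moreira for generic $f$. We also restrict where the discontinuities can accumulate.
\end{abstract}

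\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical spectra}
For a sequence $(a_n)_{n\in\Z}$ of positive integers, put
$$\lambda_n=[a_n;a_{n+1},\dots]+[0;a_{n-1},a_{n-2},\dots].$$
The finite values of $\limsup_{n\to\infty}\lambda_n$ form the \emph{Lagrange spectrum}, and those of $\sup_n\lambda_n$ form the \emph{Markov spectrum}. These sets record the best constants of rational approximation of real numbers and the minima of indefinite binary quadratic forms. Both are discrete below $3$ and contain a half-line; see \cite{CF}. Moreira \cite{M1} proved that their intersections with $(-\infty,t)$ have the same Hausdorff dimension, and that this dimension is continuous in $t$. We determine which horseshoes share these two properties, and by how much they can fail for the others.

\subsection{Dynamical spectra}
Let $S$ be a compact smooth surface and $\varphi\in\Diff^2(S)$. Let $\Lambda$ be a \emph{horseshoe} of $\varphi$, that is, a transitive, locally maximal hyperbolic Cantor set of saddle type. For $f\in C^1(S,\R)$ and $x\in\Lambda$ set
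$$\ell(x)=\limsup_{n\to\infty}f(\varphi^nx),\qquad m(x)=\sup_{n\in\Z}f(\varphi^nx).$$
The \emph{dynamical Lagrange and Markov spectra} are $L_{\varphi,f}=\ell(\Lambda)$ and $M_{\varphi,f}=m(\Lambda)$. Writing $HD$ for Hausdorff dimension, we study
$$L(t)=HD(L_{\varphi,f}\cap(-\infty,t)),\qquad M(t)=HD(M_{\varphi,f}\cap(-\infty,t)).$$
Both functions are nondecreasing and left-continuous; $L(t^+)$ and $M(t^+)$ denote their right limits. Let $\Lambda_t=\{x\in\Lambda:m(x)\le t\}$, and let $K^s_t$, $K^u_t$ be its projections to the stable and unstable Cantor sets of $\Lambda$.

Lima, Moreira and Villamil \cite[Theorem 2]{LMV} proved that, for a generic area-preserving $\varphi$ and a generic $f$,
$$L(t)=M(t)=\min\{1,HD(\Lambda_t)\},\qquad HD(\Lambda_t)=2HD(K^u_t)=2HD(K^s_t),$$
and that these functions are continuous. The case $HD(\Lambda)<1$ is due to Cerqueira, Matheus and Moreira \cite{CMM}.

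Less is known without area preservation. Lima and Moreira \cite[Question 3]{LM} asked when $L$ and $M$ are equal and continuous. They also gave an open set of examples in which $M_{\varphi,f}\setminus L_{\varphi,f}$ has interior \cite[Theorem C]{LM}. Villamil \cite{V} considered generic $\varphi$ near an area-preserving map, and generic $f$. He showed that the discontinuities of $L$ can accumulate only at two parameters: the one where $L$ becomes positive and, if $HD(\Lambda)\ge1$, the one where $L$ reaches its maximum.

\section{Statement of the results}

For a periodic point $p\in\Lambda$ with eigenvalues $|\lambda^s_p|<1<|\lambda^u_p|$, let
$$\tau(p)=\frac{\log|\lambda^u_p|}{\log|\lambda^u_p|-\log|\lambda^s_p|}.$$
Let $\tau_-$ and $\tau_+$ be the infimum and supremum of these numbers. Then $0<\tau_-\le\tau_+<1$, and we put
$$\vartheta=\tau_+-\tau_-,\qquad \tau_0=\min\{\tau_-,1-\tau_+\}.$$
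If $\varphi$ preserves area, then $\tau\equiv1/2$ and $\vartheta=0$.

A \emph{subhorseshoe} is a transitive, locally maximal compact invariant subset of $\Lambda$, possibly a periodic orbit. With the convention $\sup\emptyset=HD(\emptyset)=0$, define
\begin{align*}
\Delta_L(t)&=\sup\{HD(H):H\text{ is a subhorseshoe and }\max\nolimits_Hf<t\},\\
\Delta_M(t)&=\sup\{HD(\Lambda_{t'}):t'<t\}.
\end{align*}
Fix $2\le r\le\infty$ and a smooth embedding $\iota:S\to\R^k$. We call $\cG\subset C^r(S,\R)$ \emph{prevalent} if, for every $f\in C^r(S,\R)$, the function $f+v\cdot\iota$ belongs to $\cG$ for almost every $v\in\R^k$.

\begin{theorem}\label{t1}
For every $\varphi\in\Diff^2(S)$ with a horseshoe $\Lambda$, there is a residual and prevalent set $\cG\subset C^r(S,\R)$ such that, for all $f\in\cG$ and $t\in\R$,
\begin{equation}\label{formulas}
L(t)=\min\{1,\Delta_L(t)\},\qquad M(t)=\min\{1,\Delta_M(t)\},
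\end{equation}
and
\begin{equation}\label{chain}
L(t)\le M(t)\le\min\{1,HD(\Lambda_t)\}\le M(t^+)\le(1+\vartheta)L(t).
\end{equation}
\end{theorem}

Thus $1+\vartheta$ bounds the ratio $M/L$ and the relative size of every jump. For no horseshoe can any of these bounds be lowered.

\begin{theorem}\label{t2}
Let $1<\kappa<1+\vartheta$. There is a nonempty $C^1$-open set $\mathcal V\subset C^r(S,\R)$ such that every $f\in\mathcal V\cap\cG$ admits $t_1<t_2<t_3$ with
$$M(t_1^+)>\kappa M(t_1)>0,\qquad M(t_2)>\kappa L(t_2)>0,\qquad L(t_3^+)>\kappa L(t_3)>0.$$
\end{theorem}

\begin{corollary}\label{c1}
The following are equivalent:
\begin{enumerate}
\item[(a)] $L=M$ for a residual set of $f\in C^r(S,\R)$;
\item[(b)] $L$ is continuous for a residual set of $f$;
\item[(c)] $M$ is continuous for a residual set of $f$;
\item[(d)] $\tau(p)$ has the same value $\tau$ at all periodic points of $\Lambda$;
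\item[(e)] $\Lambda$ carries an ergodic measure of dimension $HD(\Lambda)$.
\end{enumerate}
In this case every $f\in\cG$ satisfies $L(t)=M(t)=\min\{1,HD(\Lambda_t)\}$, the function $t\mapsto HD(\Lambda_t)$ is continuous, and
$$HD(K^s_t)=\tau\, HD(\Lambda_t),\qquad HD(K^u_t)=(1-\tau)HD(\Lambda_t).$$
\end{corollary}

The case $\tau=1/2$ contains \cite[Theorem 2]{LMV}. Our last result concerns the location of the jumps.

\begin{theorem}\label{t3}
Let $f\in\cG$ and $c=\sup\{t:L(t)=0\}$. Then $L$ and $M$ are continuous at every $t\le c$. For each $c'>c$:
\begin{enumerate}
\item[(i)] their discontinuities have only finitely many accumulation points in $[c',\infty)$, and none of these is approached from the right;
\item[(ii)] if $\vartheta<\tau_0^2/2$, they have only finitely many discontinuities in $[c',\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis of (ii) holds if $0.45\le\tau(p)\le0.55$ for all $p$, and so for every $\varphi$ that is $C^1$-close to an area-preserving map. In the setting of \cite{V}, this eliminates the second of the two possible accumulation points. We do not know whether discontinuities can accumulate at $c$, or whether the hypothesis of (ii) is needed.
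\end{remark}

\section{Preliminary results}

We use the following standard facts; see \cite{Bo,MM,PT,PR,W}. A Markov partition $\{R_a\}_{a\in\mathcal A}$ identifies $\varphi|_\Lambda$ with a transitive subshift of finite type of $\mathcal A^\Z$. Each rectangle has a $C^1$ product chart in which $\Lambda\cap R_a$ is a product of Cantor sets. The stable coordinate of $x$ depends on its \emph{past} $(x_i)_{i\le0}$, and the unstable coordinate on its \emph{future} $(x_i)_{i\ge0}$. These Cantor sets are defined by $C^{1+\varepsilon}$ expanding maps $g_s$ and $g_u$, and distinct words of equal length define disjoint intervals. We write $x_I$ for the word of $x$ on an interval $I\subset\Z$. The symbol $*$ stands for $s$ or $u$, and $C$ for constants that may change from line to line and never depend on $t$.

\subsection*{Weights}
In an adapted metric, $\psi_u=\log\|D\varphi|_{E^u}\|$ and $\psi_s=-\log\|D\varphi|_{E^s}\|$ are positive H\"older functions. The \emph{$*$-weight} of $I\subset\Z$ is $\psi_*(x,I)=\sum_{i\in I}\psi_*(\varphi^ix)$. Put
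$$\rho_x(j,k)=\begin{cases}\psi_u(x,(j,k])&\text{if }k\ge j,\\ \psi_s(x,[k,j))&\text{if }k<j.\end{cases}$$
By bounded distortion, $|\psi_*(x,I)-\psi_*(y,I)|\le C$ if $I$ is an interval and $x_I=y_I$. If $[-m,n]$, with $0\le m,n\le\infty$, is the largest interval containing $0$ on which $x$ and $y$ agree, then
\begin{equation}\label{dist}
C^{-1}\dist(x,y)\le e^{-\rho_x(0,-m)}+e^{-\rho_x(0,n)}\le C\dist(x,y).
\end{equation}

\subsection*{Dimensions}
For an invariant probability $\mu$ with entropy $h(\mu)$, let $\chi_*(\mu)=\int\psi_*\,d\mu$ and $d_*(\mu)=h(\mu)/\chi_*(\mu)$. Periodic measures are dense, so
\begin{equation}\label{tau}
\tau_-\le\frac{\chi_u(\mu)}{\chi_u(\mu)+\chi_s(\mu)}\le\tau_+.
\end{equation}
For a compact invariant $X\subset\Lambda$, let $D_*(X)$ be the maximum of $d_*$ over the invariant measures on $X$, with $D_*(\emptyset)=0$. It is attained at an ergodic measure. Entropy is upper semicontinuous, so $D_*(X_n)\to D_*(X)$ if $X_n$ decreases to $X$. Let $\psi_*(w)$ be the least weight of an occurrence of the word $w$. If $a>D_*(X)$, then $-a\psi_*$ has negative pressure on $X$, whence
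\begin{equation}\label{pressure}
\sup_n\ \sum_{w\text{ occurs in }X,\ |w|=n}e^{-a\psi_*(w)}<\infty.
\end{equation}

\subsection*{Sets of finite type}
A set $Y\subset\Lambda$ has \emph{finite type} if it is the maximal invariant subset of a clopen subset of $\Lambda$. There are countably many such sets. Every compact invariant $X$ is the decreasing intersection of the sets of finite type
$$X^{(n)}=\{x\in\Lambda:\text{all words of length $n$ in $x$ occur in }X\}.$$
These are subhorseshoes if $X$ is transitive or is an $\omega$-limit set. Any set of finite type containing $X$ contains some $X^{(n)}$.

The \emph{components} of $Y$ are its maximal subhorseshoes. They are finite in number and disjoint, and each compact transitive subset of $Y$ lies in one of them. Write $H\to H'$ if some point of $Y$ has its $\alpha$-limit set in $H$ and its $\omega$-limit set in $H'$; this includes $H\to H$. By \cite{MM} and the product structure,
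\begin{equation}\label{HDY}
HD(Y)=\max_{H\to H'}\big(D_s(H)+D_u(H')\big).
\end{equation}

To treat both spectra together, let $\Delta$ be $\Delta_L$ or $\Delta_M$. Call a pair $(H,H')$ of components \emph{linked} if $H=H'$ in the first case, and if $H\to H'$ in the second. Let $\Delta[Y]$ be the maximum of $D_s(H)+D_u(H')$ over the linked pairs. If $Y\subset Y'$, each linked pair of $Y$ lies in a linked pair of $Y'$. Let $\cY_t$ be the family of sets of finite type on which $f<t$. Then
\begin{equation}\label{Delta}
\Delta(t)=\sup_{Y\in\cY_t}\Delta[Y],\qquad \Delta(t^+)=\inf_{Y\supset\Lambda_t}\Delta[Y].
\end{equation}
This follows from \eqref{HDY} and two observations. For $t<t'$, some $Y\in\cY_{t'}$ contains $\Lambda_t$. Conversely, by compactness, a set of finite type containing $\Lambda_t$ contains $\Lambda_{t'}$ for some $t'>t$.

\subsection*{Alphabets and product sets}
Let $\cB$ be a nonempty finite set of words all of whose concatenations are admissible. The shifts of the bi-infinite concatenations form a compact transitive set $\Lambda(\cB)$. We call $\cB$ an \emph{alphabet} if it has at least two words, and all its words have the same length, the same first letter and the same last letter.

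Let $\cB$, $\cB'$ be alphabets, and let $\gamma$ be a word such that $\beta\gamma\beta'$ is admissible for $\beta\in\cB$, $\beta'\in\cB'$. Place position $0$ at a fixed letter of $\gamma$. We call
\begin{equation}\label{product}
A=\{\dots\beta_{-2}\beta_{-1}\,\gamma\,\beta'_1\beta'_2\ldots:\ \beta_i\in\cB,\ \beta'_i\in\cB'\}
\end{equation}
a \emph{product set with alphabets $(\cB,\cB')$}. There are countably many product sets. Every nonempty relatively open subset of $\varphi^j(A)$ contains one with the same alphabets.

The inverse branches of $g_s$ and $g_u$ along the words of $\cB$ and $\cB'$ form two finite families of $C^{1+\varepsilon}$ contractions of compact intervals $I_1$ and $I_2$, with nonvanishing derivatives. Let $K_1$ and $K_2$ be their attractors. Then $A$ is the image of $K_1\times K_2$ under a $C^1$ embedding $I_1\times I_2\to S$, and Bowen's formula gives
\begin{equation}\label{bowen}
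HD(K_1)=D_s(\Lambda(\cB)),\quad HD(K_2)=D_u(\Lambda(\cB')),\quad HD(A)=HD(K_1)+HD(K_2).
\end{equation}

\section{Critical windows and combinatorial lemmas}

In this section $f$ is $C^1$ and has no critical point in $\Lambda$. The idea of critical windows comes from \cite{LMV}, and the use of return words follows Katok \cite{K}. The new point in the next proposition is that a single finite set $\mathcal W$ serves all $t$.

\begin{proposition}\label{p1}
Let $Z\subset\Lambda$ be compact and invariant, $*\in\{s,u\}$ and $d_0>0$. There are a finite set $\mathcal W$ and sets of words $\cR(t,w)$, for $t\in\R$ and $w\in\mathcal W$, which increase with $t$ and have the following properties.
\begin{enumerate}
\item[(i)] If $\cB\subset\cR(t,w)$ is finite and nonempty, then all concatenations of its words are admissible, and $f<t$ on $\Lambda(\cB)$.
\item[(ii)] Let $\mu$ be an ergodic measure on $Z\cap\Lambda_t$ with
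$$d_*(\mu)\ge d_0\qquad\text{and}\qquad D_*(Z)\le(1+\tau_0/2)\,d_*(\mu).$$
Then there is $w\in\mathcal W$, called a \emph{label} of $(\mu,t)$, with this property: for every $\epsilon>0$ and every $Y\supset\supp\mu$ of finite type, some alphabet $\cB\subset\cR(t,w)$ satisfies $\Lambda(\cB)\subset Y$ and $D_*(\Lambda(\cB))>d_*(\mu)-\epsilon$.
\end{enumerate}
\end{proposition}

Taking $\mu$ with $d_*(\mu)=D_*(Z)$ gives the following consequence. For $Z=\Lambda_t$ it is essentially \cite[Proposition 1]{LMV}.

\begin{corollary}\label{push}
Let $Z\subset\Lambda_t$ be compact and invariant with $D_*(Z)>0$, let $Y\supset Z$ have finite type, and let $\epsilon>0$. Then some alphabet $\cB$ satisfies $\Lambda(\cB)\subset Y\cap\{f<t\}$ and $D_*(\Lambda(\cB))>D_*(Z)-\epsilon$.
\end{corollary}

At each point of $\Lambda$, $Df$ is nonzero on $E^u$ or on $E^s$. Hence there is $m_0$ such that, in each cylinder obtained by fixing $x_{[-m_0,m_0]}$, the inequality
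\begin{equation}\label{mono}
|f(x)-f(z)|\ge C^{-1}\dist(x,z)
\end{equation}
holds for all pairs with the same past, or for all pairs with the same future. The points of the cylinder have \emph{type $u$} in the first case and \emph{type $s$} otherwise.

\begin{definition}
The \emph{window} of $x\in\Lambda_t$ with center $j$ and depth $\rho$ is the interval $W=\{k:\rho_x(j,k)\le\rho\}$. It is \emph{critical} if $t-f(\varphi^jx)\le e^{-\rho}$. Its type is that of $\varphi^jx$. Its \emph{forced half} is $W\cap(j,\infty)$ for type $u$, and $W\cap(-\infty,j)$ for type $s$.
\end{definition}

\begin{lemma}\label{half}
Let $\theta<\tau_0$. The following hold for all sufficiently large depths, uniformly in $x$ and $t$.
\begin{enumerate}
\item[(a)] The forced half carries at least the fraction $\theta$ of the $*$-weight of the window.
\item[(b)] Fix $t$, the endpoints, center and type of a critical window, and its letters outside the forced half. Then there are at most $C$ possibilities for the word on the forced half.
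\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R=(1-\tau_0)/\tau_0$. Empirical measures of long orbit segments accumulate on invariant measures. By \eqref{tau}, the ratio of the two weights of a long interval therefore lies in $[R^{-1}-o(1),R+o(1)]$. The left half has $s$-weight $\rho+O(1)$, and the right half has $u$-weight $\rho+O(1)$. So each half carries at least the fraction $1/(1+R)-o(1)=\tau_0-o(1)$ of either weight.

(b) By symmetry, assume that the type is $u$ and the center is $0$. Suppose that $[-m,n]$ is such a window for both $x$ and $y$, and that $x$ and $y$ agree on $[-m,m_0]$. Both depths are $\rho+O(1)$, where $\rho=\rho_x(0,-m)$. Thus $|f(x)-f(y)|\le Ce^{-\rho}$.

Let $z$ have the past of $x$ and the future of $y$. By \eqref{dist}, $|f(z)-f(y)|\le Ce^{-\rho}$, so \eqref{mono} gives $\dist(x,z)\le Ce^{-\rho}$. Since $\rho_x(0,n)=\rho+O(1)$, \eqref{dist} shows that $x$ and $y$ agree on $[0,n-C]$. Hence only boundedly many letters of the forced half can be chosen freely.
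\end{proof}

Consider the closed sets
$$G(t,N)=\{x\in\Lambda:\ t-f(\varphi^jx)\ge e^{-N-\rho_x(j,0)}\text{ for all }j\in\Z\}.$$
They increase with $t$. If $x\in\Lambda_t$ and $\varphi^kx\notin G(t,N)$, then $k$ lies in a critical window of $x$ of depth at least $N$. Indeed, for some $j$, the window with center $j$ and depth $N+\rho_x(j,k)$ is critical.

\begin{lemma}\label{loss}
Given $Z$, $*$ and $\epsilon>0$, there is $N$ such that, for every $t$, every ergodic measure $\mu$ on $Z\cap\Lambda_t$ with $\mu(G(t,N))=0$ satisfies
$$d_*(\mu)\le(1-\tau_0/2)D_*(Z)+\epsilon.$$
\end{lemma}

\begin{proof}
Choose $a>D_*(Z)$ and $0<\theta<\theta'<\tau_0$ with
$$a(1-\theta/2)<(1-\tau_0/2)D_*(Z)+\epsilon/2.$$
Take $N$ so large that Lemma \ref{half} holds with $\theta'$ at depths at least $N$. In this proof, ``window'' means a critical window of such a depth. Write $\chi=\chi_*(\mu)$.

Let $E_l$ be the set of $x$ for which $0$ lies in a window of length at most $l$. Then $\mu(E_l)\to1$. Apply Birkhoff's theorem to $\psi_*1_{E_l}$ for every $l$. It shows that, for almost every $x$, the windows contained in $[0,n)$ cover a set of weight $(1-o(1))n\chi$.

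A minimal subcover of this set splits into two families of disjoint intervals, and one family carries at least half the weight. By Lemma \ref{half}(a), for almost every $x$ and all large $n$ there are therefore disjoint windows in $[0,n)$ such that the complement $F\subset[0,n)$ of their forced halves satisfies
\begin{equation}\label{free}
\psi_*(x,F)\le(1-\theta/2)n\chi.
\end{equation}

We count the words $x_{[0,n)}$, with $x\in Z\cap\Lambda_t$, that admit such windows. There are at most $J=Cn/N$ windows. Their endpoints, centers and types can be chosen in at most $e^{n\epsilon_N}$ ways, where $\epsilon_N\to0$ as $N\to\infty$. The set $F$ is a union of at most $J+1$ intervals. By \eqref{pressure} and \eqref{free}, its letters can be chosen in at most $C_1^{J+1}e^{a(1-\theta/2)n\chi}$ ways, where $C_1=C_1(Z,a)$. By Lemma \ref{half}(b), at most $C^J$ choices remain for the forced halves.

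The measure of the union of these cylinders tends to $1$. The Shannon--McMillan--Breiman theorem gives
$$h(\mu)\le a(1-\theta/2)\chi+\epsilon_N',$$
where $\epsilon_N'\to0$ independently of $t$ and $\mu$. Divide by $\chi\ge\min\psi_*$ and take $N$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Take $N$ from Lemma \ref{loss} with $\epsilon=\tau_0^2d_0/8$. Let $\mathcal W$ be the set of admissible words indexed by $[-k_0,k_0]$, where $k_0\ge1$ is chosen below, and let $[w]$ be the cylinder of $w$. Define
$$\cR(t,w)=\{x_{[0,n)}:\ n\ge1\text{ and }x,\varphi^nx\in G(t,N)\cap[w]\}.$$

(i) Let $y$ be a concatenation of words of $\cB$, and suppose that one of its blocks, $x_{[0,n)}$, starts at $0$. The points defining consecutive blocks both read $w$ around the junction. By induction on the distance to the block, $y$ agrees with $x$ on $[-k_0,n+k_0]$. In particular $y$ is admissible. Let $b=\min\{\min\psi_s,\min\psi_u\}$. For $0\le j<n$, \eqref{dist} gives
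\begin{align*}
|f(\varphi^jy)-f(\varphi^jx)|&\le Ce^{-bk_0}\big(e^{-\rho_x(j,0)}+e^{-\rho_x(j,n)}\big)\\
&\le 2Ce^{N-bk_0}\big(t-f(\varphi^jx)\big).
\end{align*}
Choose $k_0$ with $2Ce^{N-bk_0}\le1/2$. Then $t-f(\varphi^jy)\ge\frac12e^{-N-n\max\psi_s}>0$.

(ii) The hypotheses give
$$(1-\tau_0/2)D_*(Z)+\tau_0^2d_0/8\le(1-\tau_0^2/8)\,d_*(\mu)<d_*(\mu).$$
By Lemma \ref{loss}, $\mu(G(t,N)\cap[w])>0$ for some $w\in\mathcal W$. We show that $w$ is a label.

Take $k_1\ge k_0$ with $(\supp\mu)^{(k_1)}\subset Y$. Extend $w$ to a word $w'$ on $[-k_1,k_1]$ such that $E=G(t,N)\cap[w']\cap\supp\mu$ has positive measure. Given a small $\eta>0$, there is $E'\subset E$ of positive measure on which, for all $n$ larger than some $n_0$,
$$\mu([x_{[0,n)}])\le e^{-n(h(\mu)-\eta)},\qquad \psi_*(x,[0,n))\le n(\chi_*(\mu)+\eta).$$
By ergodicity, $\mu(E'\cap\varphi^{-n}E)\ge\frac12\mu(E')\mu(E)$ for infinitely many $n$. For such $n$, put
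$$\cB=\{x_{[0,n)}:x\in E'\cap\varphi^{-n}E\}\subset\cR(t,w).$$
For large $n$, this is an alphabet with at least $e^{n(h(\mu)-2\eta)}$ words. The agreement found in (i), applied to $w'$, gives $\Lambda(\cB)\subset Y$. The measure on $\Lambda(\cB)$ obtained by choosing the words independently and uniformly shows that
$$D_*(\Lambda(\cB))\ge\frac{h(\mu)-2\eta}{\chi_*(\mu)+\eta+C/n}.$$
This exceeds $d_*(\mu)-\epsilon$ for small $\eta$ and large $n$.
\end{proof}

\section{Images of product sets}

In \cite{LMV}, the diffeomorphism is taken generic in order to apply the dimension formula of \cite{M2}. We use instead a statement that holds for every horseshoe.

\begin{proposition}\label{p2}
Let $A$ be a product set, $z\in A$ and $0<\alpha<\min\{1,HD(A)\}$. There is an open set $\Theta\subset T_z^*S$ of full measure such that $HD(f(A))\ge\alpha$ for every $C^1$ function $f$ with $Df(z)\in\Theta$.
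\end{proposition}

This is close to the semicontinuity results of Hochman and Shmerkin \cite{HS}. We give a direct proof. It combines the energy proof of Marstrand's theorem \cite{Ma} with a tree construction in the manner of Peres and Shmerkin \cite{PS}. It produces large subsets on Lipschitz graphs; for self-similar sets, compare \cite{DGW}.

We work with $K=K_1\times K_2\subset I_1\times I_2$. After Koenigs' $C^{1+\varepsilon}$ change of coordinate in each factor, one map of each family is linear and fixes $0$. Let $\cT$ be the semigroup of maps $T=T_1\times T_2$, where $T_i$ is any composition of maps of the $i$-th family. Each $T$ sends $K$ into $K$. Bounded distortion gives
\begin{equation}\label{bd}
|\log(T_i'(x)/T_i'(y))|\le C|x-y|^\varepsilon.
\end{equation}
For $z\in K$ and $0<\delta\le1$, stopping each coordinate of $z$ at the appropriate generation gives $T\in\cT$ with
\begin{equation}\label{copy}
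T(K)\subset B(z,\delta),\qquad C^{-1}\delta\le|T_i'|\le C\delta\quad(i=1,2).
\end{equation}
We first make such a copy almost homothetic.

\begin{lemma}\label{homothety}
For every $\eta\in(0,1)$ there are $\delta_0,c_0\in(0,1)$ with this property. Given $z\in K$ and $0<\delta\le1$, there are $T\in\cT$ and $\lambda\in\R$ such that $T(K)\subset B(z,\delta)$, $|\lambda|\ge c_0\delta$ and
$$|Tx-Ty-\lambda(x-y)|\le\eta|\lambda||x-y|\qquad\text{for }x,y\in K\cap B(0,\delta_0).$$
\end{lemma}

\begin{proof}
Put $q(T)=T_2'(0)/T_1'(0)$. Dirichlet's theorem, applied to even powers of the two linear maps, gives linear $P_n\in\cT$ with $P_n\to0$ and $q(P_n)\to1$. By \eqref{bd},
\begin{equation}\label{mult}
\frac{q(TP_nU)}{q(T)q(U)}\longrightarrow1\qquad\text{uniformly in }T,U\in\cT.
\end{equation}
So the closure $Q$ of $q(\cT)$ in $\R\setminus\{0\}$ is closed under products. It has elements of modulus smaller than $1$ and larger than $1$. If $a,b\in Q$ and $|a|<1<|b|$, there are even $k,l\to\infty$ with $a^kb^l\to1$, so $a^{-1},b^{-1}\in Q$. Thus $Q$ is a group.

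For $T$ as in \eqref{copy}, $q(T)^{-1}$ lies in a fixed compact subset of $Q$. Hence there is a finite set $\mathcal F\subset\cT$ such that each such $T$ admits $U\in\mathcal F$ with $|q(T)q(U)-1|<\eta/4$. By \eqref{mult}, one fixed $n$ gives $|q(\tilde T)-1|<\eta/2$ for $\tilde T=TP_nU$. Let $\lambda=\tilde T_1'(0)$. Since $n$ and $\mathcal F$ are fixed, $|\lambda|\ge c_0\delta$. By \eqref{bd}, $|\tilde T_i'-\lambda|\le\eta|\lambda|$ on a fixed neighborhood of $0$. So $\tilde T$ is as required.
\end{proof}

Give the unit circle its normalized length measure.

\begin{lemma}\label{pattern}
Let $0<\beta<\min\{1,HD(K)\}$ and $\epsilon>0$. There is $\zeta\in(0,1/2)$ with this property. For every $n\ge1$ and $0<\delta_0\le1$, and all unit vectors $v$ outside a set of measure at most $\epsilon$, there is a finite $E\subset K\cap B(0,\delta_0)$ with $\#E\ge\zeta^{-\beta n}$ and
$$|v\cdot(x-y)|\ge\max\{\zeta|x-y|,\ \zeta^n\delta_0\}\qquad\text{for distinct }x,y\in E.$$
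\end{lemma}

\begin{proof}
Fix $\beta<\beta'<\gamma<\min\{1,HD(K)\}$, and let $N=\lceil\zeta^{-\beta'}\rceil$. By Frostman's lemma and \eqref{copy}, for $z\in K$ and $\delta\le1$ the set $K\cap B(z,\delta/2)$ carries a probability $\nu$ with $\iint|x-y|^{-\gamma}d\nu\,d\nu\le C\delta^{-\gamma}$. Choose $z_1,\dots,z_N$ independently with law $\nu$.

Call $i$ \emph{crowded} for $v$ if $|v\cdot(z_i-z_j)|\le4\zeta\delta$ for some $j\ne i$. Let $p(v)$ be the proportion of crowded indices. For $x\ne y$, the set of $v$ with $|v\cdot(x-y)|\le4\zeta\delta$ has measure at most $(4\zeta\delta/|x-y|)^\gamma$. Taking expectations, we can fix the points so that
$$\int p(v)\,dv\le CN\zeta^\gamma.$$
The \emph{children} of $B(z,\delta)$ are the balls $B(z_i,\zeta\delta)$, which it contains. Starting with $B(0,\delta_0)$, build a tree of $n$ generations.

Call a set of leaves \emph{$v$-separated} if any two of them descend from uncrowded children of their last common ancestor. For a node, let $V(v)$ be the logarithm of the largest size of a $v$-separated set of leaves below it. Let $V_i(v)$ be the same quantity for its children. Then
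$$V\ge\max_iV_i\qquad\text{and}\qquad V\ge\log\sum_{i\text{ uncrowded}}e^{V_i}.$$
The first bound is at least the mean of $V_i$ over crowded $i$. The second is at least $\log((1-p)N)$ plus the mean over uncrowded $i$. Combining them with weights $p$ and $1-p$ gives
$$V\ge(1-p)\log N-1+\frac1N\sum_iV_i.$$
By induction, the root satisfies
$$\int V\,dv\ge\Big(1-CN\zeta^\gamma-\frac1{\log N}\Big)n\log N.$$
The factor in parentheses tends to $1$ as $\zeta\to0$, and $V\le n\log N$. So for small $\zeta$, Markov's inequality gives $V\ge(\beta/\beta')n\log N$ outside a set of measure at most $\epsilon$.

Let $E$ consist of the centers of a largest $v$-separated set of leaves. If the last common ancestor of distinct $x,y\in E$ has radius $\delta$, then $\delta\ge\zeta^{n-1}\delta_0$, $|x-y|\le2\delta$ and $|v\cdot(x-y)|\ge2\zeta\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Call a unit vector $v$ \emph{good} if there is $b>0$ such that every ball centered in $K$ contains a compact $K'\subset K$ with $HD(K')\ge\alpha$ and $|v\cdot(x-y)|\ge b|x-y|$ on $K'$. The good vectors form an open set. If the gradient of a $C^1$ function at a point of $K$ is a nonzero multiple of a good vector, then the function is bi-Lipschitz on such a set $K'$ near that point. It therefore suffices to show that almost every $v$ is good.

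Fix $\alpha<\beta<\min\{1,HD(K)\}$ and $\epsilon>0$. Take $\zeta$ from Lemma \ref{pattern}, and then $\delta_0,c_0$ from Lemma \ref{homothety} with $\eta=\zeta/4$. Put $\xi=c_0\delta_0\zeta^n/16$, with $n$ so large that $\zeta^{-\beta n}\ge\xi^{-\alpha}$. Let $v$ and $E$ be as in Lemma \ref{pattern}.

Given $z\in K$ and $\delta\le1$, apply Lemma \ref{homothety} to $B(z,\delta/2)$. For distinct $x,y\in E$,
$$|v\cdot(Tx-Ty)|\ge\tfrac34|\lambda|\,|v\cdot(x-y)|\ge\max\{\tfrac\zeta2|Tx-Ty|,\ 6\xi\delta\}.$$
Replace $B(z,\delta)$ by the closed balls $B(Tx,\xi\delta)$, $x\in E$, which it contains. Points $x',y'$ in two different ones satisfy
$$|v\cdot(x'-y')|\ge\max\{\tfrac\zeta4|x'-y'|,\ 4\xi\delta\}.$$
Iterating gives a Cantor set $K'\subset K$. By the mass distribution principle, $HD(K')\ge\log\#E/\log(1/\xi)\ge\alpha$. So $v$ is good, with $b=\zeta/4$. Thus the good vectors have measure at least $1-\epsilon$, for every $\epsilon$.
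\end{proof}

\section{Proofs of Theorems 1, 2 and 3}

\begin{proof}[Proof of Theorem \ref{t1}]
\emph{The set $\cG$.} For each product set $A$, choose $z_A\in A$. For each positive rational $\alpha<\min\{1,HD(A)\}$, let $\Theta_{A,\alpha}$ be given by Proposition \ref{p2}. Let $\cG$ consist of the $f\in C^r(S,\R)$ that have no critical point in $\Lambda$ and satisfy $Df(z_A)\in\Theta_{A,\alpha}$ for all $A$ and $\alpha$. For $f\in\cG$,
\begin{equation}\label{image}
HD(f(A))=\min\{1,HD(A)\}\qquad\text{for every product set }A.
\end{equation}

These are countably many open conditions. We check that each holds for $f+v\cdot\iota$ for almost every $v$. The map $v\mapsto D(f+v\cdot\iota)(z)$ is an affine surjection onto $T_z^*S$, which settles the conditions at the points $z_A$. Its zero set is an affine subspace of codimension $2$ that depends on $z$ in a locally Lipschitz way. The union of these subspaces over $z\in\Lambda$ has dimension at most $k-2+HD(\Lambda)<k$. Hence each condition is also dense, and $\cG$ is residual and prevalent. Fix $f\in\cG$.

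\emph{Upper bounds in \eqref{formulas}.} If $m(x)<t$, the orbit closure of $x$ lies in some $Y\in\cY_t$, and $m(x)\in f(Y)$. If $\ell(x)<t$, then $\omega(x)$ lies in a subhorseshoe $H\in\cY_t$, and $\ell(x)=\max_{\omega(x)}f\in f(H)$. The bounds follow because $\cY_t$ is countable and $f$ is Lipschitz.

\emph{Lower bound for $M$.} As in \cite{MR}, we force the maximum along an orbit to occur at a known position. Let $Y\in\cY_t$ have positive dimension, and let $H\to H'$ attain the maximum in \eqref{HDY}. Both have positive entropy, since otherwise $(H,H)$ or $(H',H')$ would give more. Apply Corollary \ref{push} to $H$ at the level $\max_Hf$, and to $H'$ at the level $\max_{H'}f$. We obtain alphabets with $\Lambda(\cB)\subset H$, $\Lambda(\cB')\subset H'$ and
$$D_s(\Lambda(\cB))+D_u(\Lambda(\cB'))>HD(Y)-\epsilon,$$
such that $f<b:=\max_{H\cup H'}f$ on $X=\Lambda(\cB)\cup\Lambda(\cB')$. Choose $a$ with $\max_Xf<a<b$.

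Inside $Y$, one can pass from $\Lambda(\cB)$ to $\Lambda(\cB')$ through an arbitrarily long central word of a point of $H\cup H'$ where $f=b$. So there is a product set $A\subset Y$ with alphabets $(\cB,\cB')$ on which $f>a$. For large $|j|$, the set $\varphi^j(A)$ is close to $X$, so $f<a$ on it. Hence finitely many of the closed sets $\{x\in A:m(x)=f(\varphi^jx)\}$ cover $A$, and one of them has interior in $A$.

This yields a product set $A'\subset Y$ with alphabets $(\cB,\cB')$ on which $m=f>a$. Thus $f(A')\subset M_{\varphi,f}\cap(-\infty,t)$. By \eqref{bowen} and \eqref{image}, $M(t)\ge\min\{1,HD(Y)-\epsilon\}$.

\emph{Lower bound for $L$.} Repeat the argument with $Y=H=H'$ a subhorseshoe, with one addition before $a$ is chosen. There is a product set $A''\subset H$ with the reversed alphabets $(\cB',\cB)$. By \eqref{mono}, $f$ is constant on no product set. So each closed set $\{x\in A'':f(\varphi^jx)=b\}$ is nowhere dense in $A''$. Baire's theorem gives $z\in A''$ with $f<b$ along its orbit. Add this orbit to $X$. The set $X$ remains compact, with $\max_Xf<b$. Now choose $a$ and $A'$ as before.

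For $y\in A'$, written as in \eqref{product}, let $y^{[n]}=\beta_{-n}\dots\beta_{-1}\gamma\beta_1'\dots\beta_n'$. Define $z^{[n]}$ likewise. Take $x\in\Lambda$ with future $y^{[1]}z^{[1]}y^{[2]}z^{[2]}\dots$. The set $\omega(x)$ contains $y$ and lies in the union of $X$ and the orbit of $y$. Hence $\ell(x)=f(y)$. Therefore $f(A')\subset L_{\varphi,f}\cap(-\infty,t)$, and $L(t)\ge\min\{1,HD(H)-\epsilon\}$. This proves \eqref{formulas}.

\emph{Proof of \eqref{chain}.} Let $H$ be a subhorseshoe and let $\mu$ attain $D_s(H)$. By \eqref{tau} and \eqref{HDY},
$$D_s(H)=d_s(\mu)\le\tau_+\big(d_s(\mu)+d_u(\mu)\big)\le\tau_+HD(H).$$
Similarly $D_u(H)\le(1-\tau_-)HD(H)$. Each set $\Lambda(\cB)\subset\{f<t\}$ lies in a subhorseshoe belonging to $\cY_t$. So Corollary \ref{push}, with $Z=\Lambda_t$, gives
\begin{equation}\label{each}
D_s(\Lambda_t)\le\tau_+\Delta_L(t),\qquad D_u(\Lambda_t)\le(1-\tau_-)\Delta_L(t).
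\end{equation}
We also have $\Delta_M[Y]\le D_s(Y)+D_u(Y)$. Letting $Y$ decrease to $\Lambda_t$ in \eqref{Delta}, we get
\begin{equation}\label{untruncated}
\begin{split}
\Delta_L(t)\le\Delta_M(t)&\le HD(\Lambda_t)\le\Delta_M(t^+)\\
&\le D_s(\Lambda_t)+D_u(\Lambda_t)\le(1+\vartheta)\Delta_L(t).
\end{split}
\end{equation}
Truncating at $1$ gives \eqref{chain}.
\end{proof}

For Theorem \ref{t2} we take two subhorseshoes of almost equal dimension whose values of $\tau$ are far apart. We connect them in one direction at one level, and in the other direction at a higher level; compare \cite[Theorem C]{LM} and \cite{V}.

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Step 1: two subhorseshoes.} Let the repetition of a word $w$ code a periodic point $p$. Choose distinct words $\gamma_1,\gamma_2$ of equal length with $w\gamma_iw$ admissible, and let $\cB_n=\{w^n\gamma_1w,\,w^n\gamma_2w\}$. As $n\to\infty$, the entropy of $\Lambda(\cB_n)$ is asymptotic to $\log2/(n|w|)$, and all its invariant measures approach the measure on the orbit of $p$. So, for some constant $k_p>0$,
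$$D_s(\Lambda(\cB_n))\sim\tau(p)\frac{k_p}n,\qquad D_u(\Lambda(\cB_n))\sim(1-\tau(p))\frac{k_p}n.$$

Do this for periodic points $p_1,p_2$ with $1+\tau(p_1)-\tau(p_2)>\kappa$. Choose large $n_1,n_2$ for which the ratio of $k_{p_1}/n_1$ to $k_{p_2}/n_2$ is close to $1$. The two resulting sets share no invariant measure, so they are disjoint. Close approximations of finite type are disjoint subhorseshoes $H_1,H_2$ of positive entropy such that
$$d:=\max_iHD(H_i)\quad\text{and}\quad d':=D_s(H_1)+D_u(H_2)\quad\text{satisfy}\quad 0<\kappa d<d'<1.$$

\emph{Step 2: two connections.} Using long words as vertices and edges, view $\Lambda$ as the set of bi-infinite paths in a strongly connected graph. We may assume that $H_1,H_2$ are the sets of paths in vertex-disjoint strongly connected subgraphs $\Gamma_1,\Gamma_2$. Let $\pi_1$ be a shortest path from $\Gamma_1$ to $\Gamma_2$, and $\pi_2$ a shortest path back. Their interior vertices lie outside $\Gamma_1\cup\Gamma_2$. Let $e_i$ be the first edge of $\pi_i$; it occurs nowhere else in $\pi_1$ or $\pi_2$. Let $[e_i]$ be the set of paths using $e_i$ at time $0$, and let $R_a$ be the rectangle containing $[e_2]$.

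Let $A$ be the set of paths that lie in $\Gamma_2$ at negative times, follow $\pi_2$ from time $0$, and then stay in $\Gamma_1$. In the chart of $R_a$, this is a product of compact sets. Let $z\in A$ be the point where both coordinates are least.

The branches of $g_u$ are monotone. So each tail of $z$ in $\Gamma_1$ is the leftmost or the rightmost path in $\Gamma_1$ issuing from its first vertex. There are finitely many such paths, so the future of $z$ is eventually periodic. The same holds for its past. Since $H_1$ and $H_2$ have positive entropy, we can choose finite paths $\alpha_i$ in $\Gamma_i$ that do not occur in $z$ and for which $\alpha_1\pi_1\alpha_2$ is a path.

Let $Y$ be the set of paths in which each edge outside $\Gamma_1\cup\Gamma_2$ belongs to an occurrence of $\pi_2$ or of $\alpha_1\pi_1\alpha_2$. This set has finite type. We claim that $z$ minimizes both coordinates on $Y\cap[e_2]$.

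Suppose that the future of $y\in Y\cap[e_2]$ first differs from that of $z$ at the edge $y_n$. This edge starts in $\Gamma_1$, so it is $e_1$ or an edge of $\Gamma_1$. If it were $e_1$, it would be preceded by $\alpha_1$, which would then occur in $z$. So $y_{[0,n]}$ extends to a point of $A$. The unstable interval of $y_{[0,n]}$ is disjoint from that of $z_{[0,n]}$, and by minimality it lies to the right. The argument for the past is the same, with the last edge of $\pi_1$ and the path $\alpha_2$. This proves the claim.

\emph{Step 3: the functions.} Let $Y$ be the maximal invariant subset of the clopen set $V\subset\Lambda$. Choose a smooth $f_0$ equal to $1$ on $V\cap[e_1]$, to $2$ on $V\cap[e_2]$, to $0$ on the rest of $V$, and to $3$ on $\Lambda\setminus V$. Let $\mathcal V$ consist of the $C^r$ functions $f_0+g$, where $|g|<1/4$ and both partial derivatives of $g$ in the chart of $R_a$ are positive. This set is nonempty and $C^1$-open.

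Let $f\in\mathcal V\cap\cG$ and $t_3=f(z)\in(7/4,9/4)$. By the claim, $f\ge t_3$ on $Y\cap[e_2]$. For $1/2\le t\le t_3$, every member of $\cY_t$ therefore lies in the set $Y_0$ of paths of $Y$ that avoid $e_2$. It can be enlarged within $\cY_t$ to contain $H_1\cup H_2$. Its components are then $H_1$ and $H_2$, and $H_2\not\to H_1$. By Theorem \ref{t1} and \eqref{HDY},
$$L(t)=d\quad\text{and}\quad M(t)\in\{d,d'\}\qquad\text{for }1/2\le t\le t_3.$$
Since $f>3/4$ on $[e_1]$, we have $M(1/2)=d$. Since $f<5/4$ on $Y_0$, we have $M(3/2)=d'$. So $M$ jumps from $d$ to $d'$ at some $t_1<3/2$, and we can take $t_2=3/2$.

Finally, for $t>t_3$, some member of $\cY_t$ contains $Y_0$ and the orbit of $z$. In it, $H_1$ and $H_2$ lie in a single component. Hence $L(t)\ge d'>\kappa L(t_3)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
By \eqref{chain}, (d) implies (a), (b) and (c). Every residual set meets $\mathcal V\cap\cG$, so Theorem \ref{t2} gives the three converses.

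The equivalence of (d) and (e) is classical, cf.\ \cite{MM}. An ergodic measure $\mu$ has dimension $d_s(\mu)+d_u(\mu)$ \cite{Y}. Under (d), a measure maximizing $d_u$ also maximizes $d_s$. Under (e), the potentials $-D_s(\Lambda)\psi_s$ and $-D_u(\Lambda)\psi_u$ have zero pressure and a common equilibrium state. They are then cohomologous \cite{Bo}, which gives (d).

If $\vartheta=0$, equality holds throughout \eqref{untruncated}, and hence in \eqref{each}. It remains to note that $HD(K_t^*)=D_*(\Lambda_t)$. The upper bound follows from \eqref{pressure}, and the lower bound from Corollary \ref{push} and \eqref{bowen}.
\end{proof}

Theorem \ref{t3} rests on the next proposition. As in \cite{V}, its proof applies the pigeonhole principle to the subhorseshoes that become connected at a jump.

\begin{proposition}\label{p3}
Let $f$ have no critical point in $\Lambda$, and let $\Delta$ be $\Delta_L$ or $\Delta_M$. If $a<b$ and $0<\Delta(b^+)<(1+\tau_0^2/2)\Delta(a^+)$, then $\Delta$ has finitely many discontinuities in $[a,b]$.
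\end{proposition}

\begin{proof}
Fix $t\in[a,b]$. By \eqref{Delta}, each $\Lambda_t^{(n)}$ has a linked pair $(H,H')$ with $D_s(H)+D_u(H')\ge\Delta(t^+)$. Such a pair for $n+1$ lies in such a pair for $n$. K\"onig's lemma gives a decreasing sequence $(H_n,H_n')$ of them. Choose ergodic measures $\mu_t^s$ and $\mu_t^u$ attaining $D_s(\bigcap H_n)$ and $D_u(\bigcap H_n')$. They are supported in $\Lambda_t$, they are carried by a linked pair of every set of finite type containing $\Lambda_t$, and
\begin{equation}\label{optimal}
d_s(\mu_t^s)+d_u(\mu_t^u)\ge\Delta(t^+).
\end{equation}
By \eqref{each}, each summand is at most $(1-\tau_0)\Delta(t^+)$. So each is at least $d_0:=\tau_0\Delta(a^+)>0$.

By \eqref{Delta}, fix $Y\supset\Lambda_b$ of finite type with $\Delta[Y]\le(1+\tau_0^2/2)\Delta(a^+)$. Let $(Z_t^s,Z_t^u)$ be the linked pair of $Y$ that carries $(\mu^s_t,\mu^u_t)$. By \eqref{optimal},
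$$D_*(Z_t^*)-d_*(\mu_t^*)\le\Delta[Y]-\Delta(t^+)\le\tau_0d_0/2\le\tau_0d_*(\mu_t^*)/2.$$
Thus Proposition \ref{p1}, applied to $Z_t^*$, $*$ and $d_0$, gives a label $w_t^*$ of $(\mu_t^*,t)$. As $t$ ranges over $[a,b]$, the quadruple $(Z_t^s,Z_t^u,w_t^s,w_t^u)$ takes finitely many values. It suffices to show that $\Delta$ is continuous at $t'$ whenever some $t<t'$ has the same quadruple.

Take $Y'\in\cY_{t'}$ containing $\Lambda_t$. Let $(H^s,H^u)$ be its linked pair carrying $(\mu_t^s,\mu_t^u)$. Write $w^*$ for the common labels. By Proposition \ref{p1}(ii), there are alphabets $\cB^*\subset\cR(t,w^*)$ and $\tilde\cB^*\subset\cR(t',w^*)$ with
$$\Lambda(\cB^*)\subset H^*,\qquad D_*(\Lambda(\tilde\cB^*))>d_*(\mu_{t'}^*)-\epsilon.$$
Both alphabets lie in $\cR(t',w^*)$. By Proposition \ref{p1}(i), $f<t'$ on the transitive set $X^*=\Lambda(\cB^*\cup\tilde\cB^*)$, which meets $H^*$.

Choose $Y''\in\cY_{t'}$ containing $Y'\cup X^s\cup X^u$. The components of $Y''$ that contain $H^s$ and $H^u$ are linked, and they contain $X^s$ and $X^u$ respectively. By \eqref{optimal},
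$$\Delta(t')\ge D_s(X^s)+D_u(X^u)\ge\Delta(t'^+)-2\epsilon.$$
Since $\epsilon$ is arbitrary and $\Delta$ is left-continuous, $\Delta$ is continuous at $t'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Left-continuity gives $L(c)=0$, and then \eqref{chain} gives $M(c^+)=0$. This proves the first assertion. By \eqref{formulas}, it suffices to prove (i) and (ii) for $\Delta=\Delta_L$ and $\Delta=\Delta_M$.

Let $t>c$, so that $\Delta(t)>0$. Proposition \ref{p3}, applied to $[t,t+\delta]$ for small $\delta$, excludes accumulation at $t$ from the right. Applied to $[t-\delta,t]$, it excludes accumulation from the left unless
$$\Delta(t^+)\ge(1+\tau_0^2/2)\Delta(t).$$
On $[c',\infty)$ the function $\Delta$ is nondecreasing, with $0<\Delta(c')\le\Delta\le2$. So this inequality holds at only finitely many $t\ge c'$, which proves (i).

If $\vartheta<\tau_0^2/2$, the inequality never holds, by \eqref{untruncated}. As $\Delta$ is constant for $t>\max_\Lambda f$, (ii) follows by compactness.
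\end{proof}

\end{document}
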